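\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarque}[theo]{Remark}

\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{abstract}
We give a short proof of Song's linear bound for the second fundamental form of self-shrinking surfaces of finite genus. The main step is a maximum principle for the function $\dist(x,L)/|x|^2$, where $L$ is a line through the origin. It excludes small necks far from the origin, whatever their shape and direction. The uniform version of the bound is obtained with no separation hypothesis on the ends.
\end{abstract}

\title[A linear curvature bound for self-shrinkers]{A short proof of the linear curvature bound for self-shrinking surfaces}
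\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

A surface $\Sigma\subset\mathbb{R}^3$ with unit normal $\nu$ and mean curvature $H=\diverg\nu$ is called a self-shrinker when
\begin{equation}\label{self}
H=\frac{\langle x,\nu\rangle}{2}.
\end{equation}
Such surfaces move by dilations under the mean curvature flow, and they arise when one blows up its singularities (\cite{Huisken}, \cite{Ilmanen}). In this note self-shrinkers are complete, properly embedded, without boundary and connected (the last property is automatic, see \cite{CM3}). We write $B(x,r)$ for open Euclidean balls and set $B_r=B(0,r)$.

By (\ref{self}), the mean curvature grows at most linearly. Song proved that the same holds for the whole second fundamental form $A$ (\cite{Song}, Theorems 19 and 27). Our purpose is to give a simpler proof of this result, whose hypotheses are recalled in Definition \ref{def}.

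\begin{theo}[\cite{Song}]\label{main}
Let $\Sigma\subset\mathbb{R}^3$ be a self-shrinker of finite genus whose curvature concentration is bounded by $\kappa$.
\begin{enumerate}
\item There is a constant $C$ such that $|A(x)|\leq C(1+|x|)$ for all $x\in\Sigma$.
\item If $\Sigma$ has finite topology, genus at most $g$ and topology bounded by $R$, then $C$ can be chosen to depend only on $\kappa$, $g$ and $R$.
\end{enumerate}
\end{theo}

In \cite{Song}, part (2) also assumes that the ends are $\delta$-separated, and $C$ depends on $\delta$. We will not need this hypothesis.

Song's proof blows up at points of large curvature and identifies the limit as a catenoid, using the theorems of Osserman \cite{Osserman}, L\'opez--Ros \cite{LopezRos} and Meeks--Rosenberg \cite{MeeksRosenberg}. The catenoid is then excluded by comparing pairs of surfaces, in several cases according to the direction of its axis. For part (2), asymptotic cones and a rotation argument are used as well. L.~Wang gave two further accounts of part (1), which follow Song's strategy and dispense with $\kappa$ (\cite{Wang1}, Appendix B, and \cite{Wang2}, Appendix A). Sun and Z.~Wang obtained a version in which $C$ depends on the genus and on an entropy bound (\cite{SunWang}, Lemma A.4).

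We keep from \cite{Song} the blow-up, the idea of cutting $\Sigma$ along a small neck, and the use of the compactness theorem of Colding and Minicozzi \cite{CM2} on a fixed ball. What changes is the way necks are excluded. One side of a distant neck stays away from the origin, and Lemma \ref{PM} confines the blow-up of that side to a solid cylinder. No end of a minimal surface of finite total curvature fits in a cylinder. So the limit need not be classified, the multiplicity of the convergence plays no role, and there are no cases to distinguish.

Sections \ref{sec1} and \ref{sec2} prove part (1) with classical tools, and give a constant depending only on $\kappa$ far from the origin. Section \ref{sec3} deduces part (2). Most of that section serves to supply the uniform area bound required in \cite{CM2}. On this point \cite{Song} refers to the volume growth estimate of \cite{DingXin}, whose constant depends on the surface. We use instead an inequality of Brendle and Tsiamis \cite{BT}.

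\section{A maximum principle outside a ball}\label{sec1}

Let $\mathcal{L}=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ be the drift Laplacian of a self-shrinker $\Sigma$. Equation (\ref{self}) reads $\Delta x=-x^\perp/2$, and gives the well-known identities (see \cite{CM1})
\begin{equation}\label{identities}
\mathcal{L}\langle x,e\rangle=-\tfrac12\langle x,e\rangle\quad(e\in\mathbb{R}^3),\qquad \mathcal{L}|x|^2=4-|x|^2.
\end{equation}

\begin{lemme}\label{PM}
Let $W\subset\Sigma\setminus B_3$ be a closed region of $\Sigma$, possibly unbounded, with nonempty compact boundary. For every line $L$ through the origin, the function
$$F(x)=\frac{\dist(x,L)}{|x|^2}$$
attains its maximum over $W$ on $\partial W$.
\end{lemme}

\begin{proof}
Since $W$ is closed in $\mathbb{R}^3$ and $F\leq 1/|x|$, the function $F$ attains a maximum $m$ at some $x_0\in W$. We may assume that $m>0$. Let $e$ be the unit vector orthogonal to $L$ with $\langle x_0,e\rangle=\dist(x_0,L)$. Then $f=m|x|^2-\langle x,e\rangle$ is nonnegative on $W$ and vanishes at $x_0$. If $x_0$ were an interior point, (\ref{identities}) and $|x_0|\geq3$ would give
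$$0\leq\mathcal{L}f(x_0)=m(4-|x_0|^2)+\tfrac12 m|x_0|^2=m\big(4-\tfrac12|x_0|^2\big)<0.\qedhere$$
\end{proof}

In geometric terms, the barrier $\{f=0\}$ is a round sphere passing through the origin. The closest earlier statement that we know is Proposition 15 of \cite{Song}, which confines the outer part of a self-shrinker by a two-point comparison with the shrinking sphere.

\section{A linear bound for the second fundamental form}\label{sec2}

The genus of a disconnected surface is the sum of the genera of its components. It does not increase when one passes to an open subset.

\begin{definition}[\cite{Song}]\label{def}
The curvature concentration of $\Sigma$ is bounded by $\kappa$ if
$$\int_{\Sigma\cap B(x,\frac{1}{2|x|})}|A|^2<\kappa\quad\text{for all }x\in\Sigma\setminus B_1.$$
The topology of $\Sigma$ is bounded by $R$ if $\Sigma\cap B_R$ and $\Sigma$ have the same finite genus.
\end{definition}

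We will use the classical description of the ends of a minimal surface of finite total curvature.

\begin{theo}[\cite{Osserman}, \cite{JorgeMeeks}]\label{ends}
Let $X:S\to\mathbb{R}^3$ be a complete minimal immersion of a connected orientable surface with $\int_S|A|^2<\infty$. Then $X$ is proper and $S$ is a closed surface with finitely many punctures. Each puncture has a neighborhood $E\subset S$, a closed punctured disk called an end, with the following property: for the orthogonal projection $P$ onto a suitable plane, $P\circ X$ is a covering of finite degree from $E$ onto the exterior $\{|w|\geq a\}$ of a disk. As $t\to\infty$, the ratio $\Area(X^{-1}(B_t))/\pi t^2$ tends to the sum of the degrees of the ends.
\end{theo}

Both parts of Theorem \ref{main} come from the next statement.

\begin{prop}\label{far}
For every $\kappa>0$ there is a constant $C(\kappa)$ with the following property. Let $\Sigma$ be a self-shrinker with curvature concentration bounded by $\kappa$, and let $r\geq3$ be such that
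\begin{enumerate}
\item[(a)] the topology of $\Sigma$ is bounded by $r$,
\item[(b)] $\Sigma\cap B_3$ is contained in a single component of $\Sigma\cap B_r$.
\end{enumerate}
Then $|A(x)|\leq C(\kappa)|x|$ for all $x\in\Sigma\setminus B_{r+1}$.
\end{prop}

\begin{proof}
If not, there are $\Sigma_k$, $r_k$ as in the statement and points $x_k\in\Sigma_k\setminus B_{r_k+1}$ with $|A(x_k)|/|x_k|\to\infty$. Put $s_k=1/(2|x_k|)$, and note that $B(x_k,s_k)$ is disjoint from $B_{r_k}$.

\medskip
\emph{Step 1: blow-up.} Let $p_k$ maximize $(s_k-|x-x_k|)\,|A(x)|$ on the compact set $\Sigma_k\cap\overline{B}(x_k,s_k)$. Set $\mu_k=|A(p_k)|$ and $t_k=s_k-|p_k-x_k|$. Then
$$\mu_kt_k\geq s_k|A(x_k)|\to\infty,\qquad \mu_k/|p_k|\to\infty,\qquad |A|\leq2\mu_k\ \text{ on }\Sigma_k\cap B(p_k,t_k/2).$$
In the ball of radius $\mu_kt_k/2$ about the origin, the surface $S_k=\mu_k(\Sigma_k-p_k)$ therefore satisfies
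$$|A|\leq2,\qquad |A(0)|=1,\qquad\int|A|^2\leq\kappa,\qquad H(y)=\frac{\langle p_k+y/\mu_k,\nu\rangle}{2\mu_k}.$$
Elliptic estimates bound all derivatives of $A$ locally, and $H\to0$ locally uniformly. By the standard compactness theorem for pointed immersions, a subsequence of $(S_k,0)$ converges to a complete minimal immersion $X:S\to\mathbb{R}^3$ of a connected surface. This means that there are an exhaustion of $S$ by open sets $U_k$, a point $o\in S$, and embeddings $X_k:U_k\to S_k$ with $X_k(o)=0$, such that $X_k\to X$ smoothly on compact sets. The surface $S$ is orientable because the $S_k$ are. Moreover $|A(o)|=1$ and $\int_S|A|^2\leq\kappa$, so Theorem \ref{ends} applies.

\medskip
\emph{Step 2: $S$ has at least two ends.} Fix an end $E$, with $P$ and $a$ as in Theorem \ref{ends}, and let $d$ be its degree. The gradient of $|P\circ X|$ does not vanish on the circle $E\cap\{|P\circ X|=2a\}$, so for large $k$ there is a nearby circle on which $|P\circ X_k|=2a$. Its image under the embedding $X_k$ is a simple closed curve on the cylinder $\{|Py|=2a\}$ which winds $d$ times around the axis. Hence $d=1$. If $E$ were the only end, the area ratio of $X$ would tend to $1$ at infinity, and $X$ would be flat by the monotonicity formula. This contradicts $|A(o)|=1$.

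Thus $c=\partial E$ divides $S$ into two components, each of which contains an end. \emph{Neither component is mapped by $X$ into a solid round cylinder.} Indeed, an end projects onto the exterior of a disk, whereas any projection of a solid cylinder lies in a strip.

\medskip
\emph{Step 3: one component is mapped into a solid cylinder.} Let $Y_k=p_k+X_k/\mu_k$, an embedding of $U_k$ into $\Sigma_k$. For large $k$, the simple closed curve $c_k=Y_k(c)$ lies in $B(x_k,s_k)$, hence outside $B_{r_k}$. It separates $\Sigma_k$: otherwise $\Sigma_k\setminus c_k$ would have smaller genus than $\Sigma_k$ while containing $\Sigma_k\cap B_{r_k}$, against (a). By (b), one of the two components of $\Sigma_k\setminus c_k$ misses $B_3$. Call its closure $W_k$.

Pass to a subsequence so that it is always the same side of $c$ that $Y_k$ sends locally into $W_k$, and let $S'$ be the component of $S\setminus c$ on that side. We may also assume that the lines $L_k=\mathbb{R}p_k$ converge to a line $L$. Fix $q\in S'$ and join it to $c$ by a path which meets $c$ only at its endpoint. For large $k$ this path lies in $U_k$ and its image meets $c_k$ only at the endpoint, so $Y_k(q)\in W_k$. Since $\dist(Y_k,L_k)=\dist(X_k,L_k)/\mu_k$, Lemma \ref{PM} gives
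$$\frac{\dist(X_k(q),L_k)}{|Y_k(q)|^2}\leq\max_c\frac{\dist(X_k,L_k)}{|Y_k|^2}.$$
Multiply by $|p_k|^2$ and let $k\to\infty$. As $|Y_k|/|p_k|\to1$ uniformly on compact subsets of $S$, we get
$$\dist(X(q),L)\leq\max_c\,\dist(X,L)\quad\text{for all }q\in S'.$$
So $X(S')$ lies in a solid cylinder with axis $L$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Condition (a) holds for large $r$ because the genus is finite. Condition (b) holds for large $r$ because $\Sigma$ is connected and $\Sigma\cap\overline{B}_3$ is compact. Proposition \ref{far} gives the bound outside $B_{r+1}$, and $|A|$ is bounded on the compact set $\Sigma\cap\overline{B}_{r+1}$.
\end{proof}

\section{Uniformity of the constant}\label{sec3}

It remains to choose $r$ uniformly and to bound $|A|$ uniformly on $B_{r+1}$. Write $\omega=e^{-|x|^2/4}$. A self-shrinker has polynomial area growth \cite{DingXin}, so $\int_\Sigma\omega<\infty$. We use two known theorems.

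\begin{theo}[\cite{CM2}]\label{compact}
Given $g$ and $V$, consider the self-shrinkers in $\mathbb{R}^3$ of finite topology and genus at most $g$ which satisfy
\begin{equation}\label{area}
\Area(\Sigma\cap B(y,s))\leq Vs^2\quad\text{for all }y\in\mathbb{R}^3,\ s>0.
\end{equation}
This family is compact for smooth convergence on compact sets. In particular, $|A|$ is uniformly bounded on each fixed ball.
\end{theo}

\begin{theo}[\cite{BT}, Theorem 1.1]\label{poincare}
On a self-shrinker $\Sigma$, every bounded locally Lipschitz function $f$ with $\int_\Sigma f\omega=0$ satisfies $\int_\Sigma f^2\omega\leq4\int_\Sigma|\nabla f|^2\omega$.
\end{theo}

The first assertion of the next lemma is the argument of Hersch \cite{Hersch} and Yang--Yau \cite{YangYau}, which was applied to closed self-shrinkers in \cite{DingXin}. The second is a weak form of the strong Frankel theorem of \cite{CM3}; we include a direct proof.

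\begin{lemme}\label{uniform}
There are constants $V(g)$ and $r(g)$ such that every self-shrinker of finite topology and genus at most $g$ satisfies (\ref{area}) with $V=V(g)$, and satisfies condition {\rm(b)} of Proposition \ref{far} for all $r\geq r(g)$.
\end{lemme}

\begin{proof}
Filling in the ends, we embed $\Sigma$ conformally in a closed Riemann surface of the same genus. By Riemann--Roch, the latter has a nonconstant holomorphic map $\varphi$ to $\mathbb{S}^2\subset\mathbb{R}^3$ of degree at most $g+1$. By Hersch's lemma, we can compose $\varphi$ with a M\"obius transformation so that $\int_\Sigma\varphi\,\omega=0$. Theorem \ref{poincare}, applied to the three coordinates of $\varphi$, gives
$$\int_\Sigma\omega\leq4\int_\Sigma|\nabla\varphi|^2\leq32\pi(g+1).$$
On a self-shrinker, $s^{-2}\int_\Sigma e^{-|x-y|^2/4s^2}\leq\int_\Sigma\omega$ for all $y$ and $s>0$ (\cite{CM1}, Section 7.2). Hence (\ref{area}) holds with $V=32\pi e^{1/4}(g+1)$.

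Now let $r\geq6$ and suppose that two components $M_1$, $M_2$ of $\Sigma\cap B_r$ meet $B_3$. Since $|H|\leq2$ in $B_4$, the monotonicity formula gives $\int_{M_i\cap B_4}\omega\geq\epsilon_0$ for a universal $\epsilon_0>0$. Let $\eta$ be the radial function which equals $1$ on $B_{r-2}$, vanishes outside $B_{r-1}$, and is affine in $|x|$ in between. Let $f=a_1\eta$ on $M_1$, $f=-a_2\eta$ on $M_2$ and $f=0$ elsewhere, where $a_1,a_2>0$ are chosen so that $\max(a_1,a_2)=1$ and $\int_\Sigma f\omega=0$. Then
$$\epsilon_0\leq\int_\Sigma f^2\omega\leq4\int_\Sigma|\nabla f|^2\omega\leq4Vr^2e^{-(r-2)^2/4},$$
which is false when $r$ is large in terms of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Conditions (a) and (b) hold with $r=\max(3,R,r(g))$. Outside $B_{r+1}$, Proposition \ref{far} gives $|A(x)|\leq C(\kappa)|x|$. Inside $B_{r+1}$, Lemma \ref{uniform} and Theorem \ref{compact} bound $|A|$ in terms of $g$ and $r$.
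\end{proof}

\begin{remarque}
The constant in part (2) can be taken to depend on $g$ and $R$ only. Indeed, under (\ref{area}), Ilmanen's local Gauss--Bonnet estimate (\cite{Ilmanen}, Theorem 3) gives
$$\int_{\Sigma\cap B(x,s)}|A|^2\leq C_0\Big(\int_{\Sigma\cap B(x,2s)}H^2+g+V\Big)$$
with $C_0$ universal. For $|x|\geq1$ and $s=1/(2|x|)$ we have $|H|\leq|x|$ on $B(x,2s)$, so the integral on the right is at most $V$. By Lemma \ref{uniform}, the curvature concentration is then bounded in terms of $g$.
\end{remarque}

\end{document}
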